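\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,enumerate,hyperref}

\title[Odd symmetry of nodal solutions of Choquard]{Least energy nodal solutions of the Choquard equation are odd in dimension one and in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
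\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\begin{document}

\begin{abstract}
We study the least energy nodal solutions of the Choquard equation
\[
-\Delta u+u=(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u\qquad\text{in }\R^N .
\]
We show that they are odd with respect to a hyperplane for every $\alpha\in(0,N)$ and every $p$ with $\frac{N-2}{N+\alpha}<\frac1p\le\frac12$, provided that $N=1$ or $N\ge N_0$, where $N_0$ is an absolute constant. Oddness was previously known for $\alpha$ near $0$ or near $N$. We also show that these solutions are axially symmetric whenever $N\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the symmetry of sign-changing solutions of the Choquard equation
\begin{equation}\label{eqC}
-\Delta u+u=(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u\qquad\text{in }\R^N .
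\end{equation}
The Riesz potential $I_\alpha$, of order $\alpha\in(0,N)$, is the positive multiple of $\abs{x}^{\alpha-N}$ for which $I_\alpha\ast f=(-\Delta)^{-\alpha/2}f$. The solutions in $H^1(\R^N)$ are the critical points of
\[
J(u)=\frac12\int_{\R^N}\bigl(\abs{\nabla u}^2+u^2\bigr)-\frac1{2p}\int_{\R^N}(I_\alpha\ast\abs{u}^p)\abs{u}^p .
\]
The equation originates in models of the polaron and of self-gravitating quantum matter; see the survey \cite{Guide}. Its groundstates have constant sign and are radial \cite{MVS}.

Ghimenti and Van Schaftingen \cite{GVS} constructed sign-changing solutions in two ways: by minimizing $J$ on the odd functions of the Nehari manifold, and by minimizing $J$ on the Nehari nodal set. The second construction, completed for $p=2$ in \cite{GMVS}, works in the range
\begin{equation}\label{eqRange}
\frac{N-2}{N+\alpha}<\frac1p\le\frac12 ,
\end{equation}
whereas the infimum is not achieved if $p<2$. Its minimizers are called \emph{least energy nodal solutions}. It was asked in \cite{GVS} whether they are odd, and whether they are at least axially symmetric. Here $u$ is \emph{odd} if $u\circ\sigma=-u$ for the reflection $\sigma$ across some affine hyperplane.

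Ruiz and Van Schaftingen \cite{RVS} proved oddness for $\alpha$ near $0$ when $1-\frac2N<\frac1p\le\frac12$, which requires $N\le3$, and for $\alpha$ near $N$ when $\frac12-\frac1N<\frac1p<\frac12$. In both cases the neighbourhood depends on $N$ and $p$. We are not aware of any later improvement. We remove all restrictions on $\alpha$ and $p$ in all but finitely many dimensions.

\begin{theorem}\label{thmOne}
If $N=1$, $\alpha\in(0,1)$ and $p\ge2$, then every least energy nodal solution of \eqref{eqC} is odd.
\end{theorem}

\begin{theorem}\label{thmHigh}
There exists an integer $N_0$ such that if $N\ge N_0$, $\alpha\in(0,N)$ and \eqref{eqRange} holds, then every least energy nodal solution of \eqref{eqC} is odd.
\end{theorem}

In these dimensions the two minimization problems of \cite{GVS} thus have the same minimizers, up to isometries. The constant $N_0$ depends neither on $\alpha$ nor on $p$. In particular, Theorem~\ref{thmHigh} covers $p=2$ and all exponents up to the critical one. Its proof starts from an answer to the second question of \cite{GVS}.

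\begin{theorem}\label{thmAxial}
If $N\ge5$, $\alpha\in(0,N)$ and \eqref{eqRange} holds, then every least energy nodal solution of \eqref{eqC} is invariant under all rotations about some line.
\end{theorem}

We do not decide whether oddness holds in the whole range \eqref{eqRange} when $2\le N<N_0$, and our argument gives no numerical value for $N_0$. The dimension can matter in such questions: for the Brezis--Nirenberg problem in a ball of $\R^n$, with $n\ge6$ and a small linear term, least energy nodal solutions are odd exactly when $n\ge26$ \cite{PRV}.

Theorem~\ref{thmOne} follows from reflection positivity, a tool used for other nonlocal minimization problems in \cite{LM,FL}. For Theorem~\ref{thmAxial} we sum the second variation over a family of vector fields, in the manner of Lawson and Simons \cite{LS}. The axis is selected by a topological argument; see \cite{PW} for a related use of the Morse index in local problems.

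For Theorem~\ref{thmHigh} we let $N\to\infty$. Axial symmetry turns \eqref{eqC} into an equation on a hyperbolic plane, by a transformation known from Hardy--Sobolev--Maz'ya equations \cite{MS}. At the natural scale this plane flattens, and the limit is a logarithmic Schr\"odinger equation in $\R^2$ with a harmonic potential. Logarithmic limits of this kind occur for Sobolev inequalities in large dimension \cite{Beckner} and for nodal solutions with exponent close to $2$ \cite{BBGV}. We classify the limits and then, following the scheme of \cite{RVS}, linearize the equation for the sum of the solution and its reflection. Uniformity in $(\alpha,p)$ requires handling two degenerations, which may occur together. The solution may split into two distant bumps, and the equation may become conformally invariant. The latter is controlled by comparison with conformal images and by an identity of Kazdan--Warner type \cite{KW}.

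Section~\ref{secPrel} collects the variational properties of least energy nodal solutions and analyses the limiting problem. Sections~\ref{secOne} and~\ref{secAxial} contain the proofs of Theorems~\ref{thmOne} and~\ref{thmAxial}. The passage to the hyperbolic plane is carried out in Section~\ref{secHyp}, and Theorem~\ref{thmHigh} is proved in Section~\ref{secHigh}.

\section{Preliminaries}\label{secPrel}

\subsection{Least energy nodal solutions}

We assume \eqref{eqRange} throughout. We write $v^+=\max(v,0)$ and $v^-=\min(v,0)$, we denote by $\norm{\cdot}$ the norm of $H^1(\R^N)$, and we set $D(\rho,\eta)=\int(I_\alpha\ast\rho)\eta$. The form $D$ is positive definite. Let
\[
\mathcal N^\nod=\bigl\{v\in H^1(\R^N): v^\pm\neq0,\ \langle J'(v),v^\pm\rangle=0\bigr\},\qquad c^\nod=\inf_{\mathcal N^\nod}J .
\]
A least energy nodal solution is a solution $u\in\mathcal N^\nod$ of \eqref{eqC} with $J(u)=c^\nod$. By symmetry, every odd $v\ne0$ with $\langle J'(v),v\rangle=0$ belongs to $\mathcal N^\nod$.

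By \cite[Proposition 4.1]{MVS}, solutions in $H^1(\R^N)$ belong to $C^2\cap L^1$ and to $W^{2,k}(\R^N)$ for every $k\in(1,\infty)$. Hence $(I_\alpha\ast\abs u^p)\abs u^{p-2}$ tends to $0$ at infinity. The comparison principle and interior estimates, applied to \eqref{eqC} and to its derivatives, show that $u$, $\nabla u$ and $\nabla^2u$ decay exponentially.

As observed in \cite{GVS}, if $v_1,v_2\in H^1(\R^N)\setminus\{0\}$ and $v_1v_2=0$, then the function
\begin{equation}\label{eqConcave}
(\sigma_1,\sigma_2)\in[0,\infty)^2\longmapsto J\bigl(\sigma_1^{1/p}v_1+\sigma_2^{1/p}v_2\bigr)
\end{equation}
is strictly concave and tends to $-\infty$ at infinity.

\begin{lemma}\label{lemMinimax}
If $v^\pm\ne0$, then $c^\nod\le\max_{a_\pm\ge0}J(a_+v^++a_-v^-)$.
\end{lemma}

\begin{proof}
Consider \eqref{eqConcave} with $v_1=v^+$ and $v_2=v^-$. An interior maximum point gives an element of $\mathcal N^\nod$, and the maximum point is always interior if $p>2$. Suppose that $p=2$ and that the maximum point is, say, $(\sigma,0)$. Then $\sigma>0$.

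Replace $v^-$ by $v_k=\frac13(2+\cos kx_1)v^-$, with $k\ge0$. The maximum point remains $(\sigma,0)$ exactly when $\norm{v_k}^2\le\sigma D(\abs{v^+}^2,v_k^2)$. This holds for $k=0$ and fails for large $k$. Let $k_0$ be the largest $k$ for which it holds. The maximum point and the maximum value depend continuously on $k$, so the former is interior for $k$ slightly larger than $k_0$. We conclude by letting $k\searrow k_0$.
\end{proof}

The functional $J$ is of class $C^2$. Given a least energy nodal solution $u$, let $Q=J''(u)$, so that
\begin{equation}\label{eqQ}
Q(w,w)=\norm w^2-(p-1)\int_{\R^N}(I_\alpha\ast\abs u^p)\abs u^{p-2}w^2-pD\bigl(\abs u^{p-2}uw,\abs u^{p-2}uw\bigr).
\end{equation}
The next lemma is the analogue of a known property of local problems \cite{BW}.

\begin{lemma}\label{lemMorse}
If $Q(w,u^+)=Q(w,u^-)=0$, then $Q(w,w)\ge0$. In particular, $Q$ is not negative definite on any three-dimensional space.
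\end{lemma}

\begin{proof}
Testing \eqref{eqC} with $u^\pm$ shows that $Q$ is negative definite on the span of $u^+$ and $u^-$. Let $v=a_+u^++a_-u^-+tw$. The pair $(\langle J'(v),v^+\rangle,\langle J'(v),v^-\rangle)$ is continuous in $(a_+,a_-,t)$, and for $t=0$ it has a nondegenerate zero at $a_\pm=1$. By the Brouwer degree, for small $t$ there are $a_\pm(t)$, tending to $1$ as $t\to0$, for which $v\in\mathcal N^\nod$. Taylor's formula and the orthogonality assumption give $c^\nod\le J(v)\le c^\nod+\frac{t^2}2Q(w,w)+o(t^2)$.
\end{proof}

\subsection{The limiting problem}

Let $\theta\in[0,1]$, $\eps\ge0$ and $c\in\R$. With $z=(y,s)\in\R^2$, we consider
\begin{equation}\label{eqLimit}
-\Delta F+\Bigl(\frac\theta4y^2+\Bigl(\frac\theta4+\frac\eps8\Bigr)s^2+c\Bigr)F=(1-\theta)F\log\abs F .
\end{equation}
The linearized operator at a solution $F$ is $\cL=-\Delta+\cW$, where
\[
\cW=\frac\theta4y^2+\Bigl(\frac\theta4+\frac\eps8\Bigr)s^2+c-(1-\theta)(1+\log\abs F).
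\]
Let $\Omega=\{\abs F+\abs{\nabla F}>0\}$. Then $\log\abs F\in L^k_\loc(\Omega)$ for every finite $k$. Moreover, if $f_n\to F$ in $C^1_\loc$, then $\log\abs{f_n}\to\log\abs F$ in $L^k_\loc(\Omega)$. Finally we set
\[
\psi(y,s)=e^{-(y^2+\kappa s^2)/4},\qquad\text{where }\kappa\ge1\text{ and }\kappa^2=(1-\theta)\kappa+\theta+\frac\eps2 .
\]
Note that $\kappa=1$ if and only if $\eps=0$.

\begin{proposition}\label{propLimit}
Let $F\in C^2(\R^2)$ be a nonzero solution of \eqref{eqLimit} such that $\abs F\le Ce^{-\abs z/2}$ and
\begin{equation}\label{eqStable}
\int_{\R^2}\abs{\nabla\varphi}^2+(\cW+1)\varphi^2\ge0\qquad\text{for every }\varphi\in C_c^\infty(\Omega).
\end{equation}
Then $\Omega=\R^2$, and the following statements hold.
\begin{enumerate}[\upshape(i)]
\item If $\theta=0$, then, up to a translation preserving \eqref{eqLimit}, $F=\pm a\psi$ with $\log a=c+\frac{1+\kappa}2$. The kernel of $\cL$ in $L^2$ is then spanned by $y\psi$ if $\eps>0$, and by $y\psi$ and $s\psi$ if $\eps=0$.
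\item If $\theta>0$ and $F$ vanishes somewhere, then $F(z)=\psi(z)v(z\cdot e)$, where $v$ is odd, $v'>0$ and $\abs e=1$. If $\eps>0$, then $e=(\pm1,0)$.
\item In case {\upshape(ii)} with $e=(1,0)$, the functions in the $L^2$ kernel of $\cL$ that are even in $y$ are the multiples of $s\psi v'(y)$ if $\eps=0$, and they vanish if $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $v=F/\psi$ satisfies, for some constant $c'$,
\[
-\Delta v+y\partial_yv+\kappa s\partial_sv=\bigl((1-\theta)\log\abs v+c'\bigr)v .
\]
Differentiating, we obtain in $\Omega$
\begin{equation}\label{eqLower}
\cL(\psi\partial_yv)=-\psi\partial_yv,\qquad\cL(\psi\partial_sv)=-\kappa\psi\partial_sv .
\end{equation}
The functions $\psi\partial_yv$ and $\psi\partial_sv$ are continuous and vanish outside $\Omega$. They decay exponentially, by interior estimates for \eqref{eqLimit}.

\begin{claim}\label{clSign}
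Let $G$ be continuous, exponentially decaying and zero outside $\Omega$, and let $\cL G=-\mu G$ weakly in $\Omega$, with $\mu\ge1$. If $\mu>1$, then $G=0$. If $\mu=1$, then on each component of $\Omega$ the function $G$ vanishes either everywhere or nowhere.
\end{claim}

\begin{proofclaim}
Let $\mathcal Q$ be the form in \eqref{eqStable}. For $\eta>0$, the function $\varphi=(G-\eta)^+$ has compact support in $\Omega$. Since $\cW$ is bounded below, testing with $\varphi$ gives
\[
\mathcal Q(\varphi,\varphi)+(\mu-1)\int\varphi^2=-\eta\int(\cW+\mu)\varphi\le C\eta\int\abs G .
\]
Let $\eta\to0$. If $\mu>1$, we get $G^+=0$. If $\mu=1$, the Cauchy--Schwarz inequality for $\mathcal Q$ shows that $(\cL+1)G^+=0$ in $\Omega$, and Harnack's inequality applies to $G^+$. The same argument applies to $-G$.
\end{proofclaim}

Let $\Omega_0$ be a component of $\Omega$. By \eqref{eqLower} and Claim~\ref{clSign}, there is a unit vector $e$, equal to $(\pm1,0)$ if $\kappa>1$, such that $\partial_{e^\perp}v=0$ in $\Omega_0$, and either $\partial_ev>0$ or $\partial_ev\equiv0$ there. Both $v$ and $\nabla v$ are constant along the segments of $\Omega_0$ that are orthogonal to $e$. Therefore $\Omega_0=\{z\cdot e\in I\}$ for some open interval $I$. In this set $v$ is a function of $t=z\cdot e$, and
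\begin{equation}\label{eqODE}
-v''+tv'=\bigl((1-\theta)\log\abs v+c'\bigr)v .
\end{equation}
The Cauchy problem for \eqref{eqODE} has at most one solution, by Osgood's criterion. At a finite endpoint of $I$ we would have $v=v'=0$, and so $v\equiv0$. Hence $\Omega=\R^2$.

\begin{claim}\label{clODE}
If $v(t_0)=0$ for some $t_0$, then $\theta>0$, $t_0=0$ and $v$ is odd.
\end{claim}

\begin{proofclaim}
Here $v'>0$. The function $h=ve^{-t^2/4}$ tends to $0$ at infinity and solves
\[
h''=\Bigl(\frac\theta4t^2+c''-(1-\theta)\log\abs h\Bigr)h
\]
for some constant $c''$. By \eqref{eqODE}, the function $\zeta=v'/v=h'/h+t/2$ satisfies
\[
(h^2\zeta')'=\theta h^2\zeta\qquad\text{for }t\ne t_0 .
\]
On $(t_0,\infty)$ we have $\zeta>0$. If $\zeta'$ were positive at some point of this interval, then $h^2\zeta'$ would stay above a positive constant from there on. Then $h'/h\to+\infty$, which is absurd. So $\zeta'\le0$ on $(t_0,\infty)$, and likewise on $(-\infty,t_0)$. If $\theta=0$, then $h^2\zeta'$ is a constant on $(t_0,\infty)$, which is negative since $\zeta(t_0+)=+\infty$. This contradicts $\zeta>0$. Thus $\theta>0$.

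Suppose that $t_0\ne0$. Replacing $v(t)$ by $-v(-t)$ if necessary, we may assume that $t_0>0$. For $t>0$, let
\[
h_\pm(t)=\abs{h(t_0\pm t)},\qquad\nu_\pm=h_\pm'/h_\pm,\qquad\chi=\nu_+-\nu_- .
\]
Since $h''(t_0)=0$, we have $h_\pm=h'(t_0)t+o(t^2)$ as $t\to0$. Hence
\[
(h_+h_-\chi)'=h_+h_-\bigl(\theta t_0t-(1-\theta)\log(h_+/h_-)\bigr)\sim h'(t_0)^2\theta t_0t^3,
\]
and $\chi\sim\theta t_0t^2/4$. So there is $t_1>0$ with $\chi(t_1)>0$ and $\chi'(t_1)>0$. Subtracting the equations $\nu_\pm''+2\nu_\pm\nu_\pm'+(1-\theta)\nu_\pm=\frac\theta2(t\pm t_0)$, we find
\[
(h_+^2\chi')'=h_+^2\bigl(\theta t_0-(2\nu_-'+1-\theta)\chi\bigr).
\]
Since $\nu_-'\le-\frac12$, the right-hand side is positive wherever $\chi\ge0$. Thus $h_+^2\chi'$ increases on $(t_1,\infty)$, and $\chi\to+\infty$. But on this interval
\[
\chi(t)=\zeta(t_0+t)+\zeta(t_0-t)-t_0\le\zeta(t_0+t_1).
\]
Hence $t_0=0$, and $v$ is odd by uniqueness for the Cauchy problem.
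\end{proofclaim}

This proves (ii). If $\theta=0$, then $F$ has no zero and $\cL F=-F$. By Claim~\ref{clSign}, $\psi\partial_yv$ and $\psi\partial_sv$ are multiples of $F$, and the second one vanishes if $\eps>0$. So $\log\abs v$ is affine, and $F$ has the form stated in (i). Then $\cL$ is a harmonic oscillator with eigenvalues $-1+j+\kappa l$, where $j,l\in\{0,1,\dots\}$. This gives its kernel.

In case (iii), we have $\cL=\cL_1+(-\partial_s^2+\frac{\kappa^2}4s^2-\frac\kappa2)$. The second operator has eigenvalues $\kappa l$, and
\[
\cL_1=-\partial_y^2+\tfrac\theta4y^2+c''-(1-\theta)(1+\log\abs h).
\]
For $G=h'+yh/2=\zeta h>0$ we compute
\[
\cL_1G=-G,\qquad\cL_1h=-(1-\theta)h,\qquad\cL_1(yh)=\theta yh-2G .
\]
Thus $yh-\frac2{1+\theta}G=h\,(y-\frac{2\zeta}{1+\theta})$ is an eigenfunction with eigenvalue $\theta$. It has exactly two zeros, because $\zeta'\le0$. By Sturm's oscillation theorem, the first three eigenvalues of $\cL_1$ are $-1$, $\theta-1$ and $\theta$. So the only nonpositive eigenvalue with an even eigenfunction is $-1$. Expanding in Hermite functions of $s$ gives (iii).
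\end{proof}

\section{Proof of Theorem~\ref{thmOne}}\label{secOne}

Since $u$ changes sign, we can assume after a translation that $u(0)=0$ and that the functions $u_1=u\mathbf 1_{(0,\infty)}$ and $u_2=u\mathbf 1_{(-\infty,0)}$ are both nonzero. Write $\check v(x)=v(-x)$. Choose $a_i>0$ such that the odd function $v_i=a_i(u_i-\check u_i)$ belongs to $\mathcal N^\nod$, and let $\eta=\abs{a_1u_1}^p-\abs{a_2\check u_2}^p$. Expanding the nonlocal terms, we obtain
\[
2c^\nod\le J(v_1)+J(v_2)=2J(a_1u_1+a_2u_2)-\frac1pD(\eta,\check\eta).
\]
The function $\eta$ is supported in $[0,\infty)$. For $x,y>0$ we have
\[
\Gamma(1-\alpha)(x+y)^{\alpha-1}=\int_0^\infty t^{-\alpha}e^{-tx}e^{-ty}\dif t .
\]
Therefore $D(\eta,\check\eta)$ is a positive multiple of $\int_0^\infty t^{-\alpha}\bigl(\int_0^\infty e^{-tx}\eta(x)\dif x\bigr)^2\dif t$, which is positive unless $\eta=0$.

On the other hand, $(1,1)$ is a critical point of the strictly concave function \eqref{eqConcave} associated with $u_1$ and $u_2$. So $J(a_1u_1+a_2u_2)<c^\nod$ unless $a_1=a_2=1$. It follows that $a_1=a_2=1$ and $\eta=0$, that is, $\abs u$ is even. Then $u$ solves a linear equation $-u''+u=Vu$ with $V$ continuous and even. Since $u(0)=0$, it is odd.\qed

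\section{Proof of Theorem~\ref{thmAxial}}\label{secAxial}

Write $x=(x_1,x')$. In this section the indices $i,j$ run over $\{2,\dots,N\}$, and
\[
R_{ij}=x_i\partial_j-x_j\partial_i,\qquad V_j=\sum_ix_iR_{ij}=\abs{x'}^2\partial_j-x_j\,x'\cdot\nabla' .
\]

\begin{proposition}\label{propTrace}
If $N\ge5$ and $\sum_jQ(V_ju,V_ju)\ge0$, then $u$ depends only on $x_1$ and $\abs{x'}$.
\end{proposition}

\begin{proof}
Let $\rho=\abs u^p$. We consider the two cases $(\phi,a(t))=(u,1+t)$ and $(\phi,a(t))=(\rho,t^{-\alpha/2})$, and we put $B_a(\phi_1,\phi_2)=\operatorname{Re}\int a(\abs\xi^2)\hat\phi_1\overline{\hat\phi_2}\dif\xi$. We first show that
\begin{multline}\label{eqFourier}
\sum_jB_a(V_j\phi,V_j\phi)-\sum_{i<j}B_a(\abs{x'}^2R_{ij}\phi,R_{ij}\phi)\\
=\sum_{i<j}\int_{\R^N}\bigl(-(N-5)a'+2\abs{\xi'}^2a''\bigr)\abs{\widehat{R_{ij}\phi}}^2\dif\xi ,
\end{multline}
where $a'$ and $a''$ are evaluated at $\abs\xi^2$.

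Let $H_{ij}=\widehat{R_{ij}\phi}=(\xi_i\partial_j-\xi_j\partial_i)\hat\phi$ and $d_j=\sum_i\partial_iH_{ij}$. Then $\widehat{V_j\phi}=\mathrm id_j$, and direct differentiation gives
\[
\Delta'H_{ij}=\partial_id_j-\partial_jd_i,\qquad\xi_id_j-\xi_jd_i=(N-3+\xi'\cdot\nabla')H_{ij}.
\]
Hence the left-hand side of \eqref{eqFourier} equals
\begin{align*}
\sum_j\int a\abs{d_j}^2+\operatorname{Re}\sum_{i,j}\int a\,\partial_id_j\,\overline{H_{ij}}
&=-2\operatorname{Re}\sum_{i,j}\int a'\xi_id_j\overline{H_{ij}}\\
&=-\sum_{i<j}\int a'\,(2N-6+\xi'\cdot\nabla')\abs{H_{ij}}^2 .
\end{align*}
One more integration by parts yields \eqref{eqFourier}. These integrations are justified at infinity by the exponential decay of $\phi$, $\nabla\phi$ and $\nabla^2\phi$. At the origin, the boundary terms on $\{\abs\xi=\eta\}$ are $O(\eta^{N-\alpha})$, because $H_{ij}(0)=0$.

By rotation invariance, $R_{ij}u$ lies in the kernel of $Q$. Therefore
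\[
\sum_jQ(V_ju,V_ju)=\sum_jQ(V_ju,V_ju)-\sum_{i<j}Q(\abs{x'}^2R_{ij}u,R_{ij}u).
\]
On the right-hand side the contributions of the middle term of \eqref{eqQ} cancel, since $\sum_j(V_ju)^2=\abs{x'}^2\sum_{i<j}(R_{ij}u)^2$. Applying \eqref{eqFourier} to the two other terms, we get
\begin{multline*}
\sum_jQ(V_ju,V_ju)=-(N-5)\sum_{i<j}\int(R_{ij}u)^2\\
-\frac\alpha{2p}\sum_{i<j}\int\Bigl(N-5+(\alpha+2)\frac{\abs{\xi'}^2}{\abs\xi^2}\Bigr)\frac{\abs{\widehat{R_{ij}\rho}}^2}{\abs\xi^{\alpha+2}}\dif\xi .
\end{multline*}
The assumption thus forces $R_{ij}\rho=0$ for all $i,j$. So $\abs u$ is constant on the spheres $\{x_1\}\times\{\abs{x'}=r\}$. These spheres are connected, so $u$ is constant on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAxial}]
For $e\in\mathbb S^{N-1}$ and $c\in\R^N$, let $\Pi$ be the orthogonal projection onto $e^\perp$, let $n=\Pi(x-c)$, and set
\[
V^{e,c}u=\abs n^2\,\Pi\nabla u-(n\cdot\nabla u)\,n .
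\]
The components of this vector in $e^\perp$ are the functions $V_ju$ in coordinates whose first axis is $c+\R e$. Applying $Q$ componentwise, we define
\[
S_1(e,c)=Q(V^{e,c}u,u^+)\in e^\perp,\qquad S_2(e,c)=Q(V^{e,c}u,u)+(c\cdot e)e .
\]
Both maps are continuous, and even in $e$. By Lemma~\ref{lemMorse} and Proposition~\ref{propTrace}, it suffices to find a common zero of $S_1$ and $S_2$.

If $\Pi c\ne0$, let $x''$ be the projection of $x$ onto $\{e,c\}^\perp$. Expanding in $c$, we have
\[
c\cdot V^{e,c}u=\abs{\Pi c}^2\,x''\cdot\nabla u+O(\abs c)\qquad\text{in }H^1(\R^N),
\]
uniformly in $e$. By \eqref{eqC} and \eqref{eqQ}, $Q(\cdot,u)=-2(p-1)\langle\cdot,u\rangle_{H^1}$. Moreover,
\[
\langle x''\cdot\nabla u,u\rangle_{H^1}=\int\abs{\nabla''u}^2-\frac{N-2}2\norm u^2\le-\frac{N-4}2\norm u^2 .
\]
Hence there is $R>0$ such that $S_2(e,c)\cdot c>0$ whenever $\abs c=R$.

Fix a unit vector $e_0$. On $\overline{B_1}\times\overline{B_R}\subset\R^{2N}$ we define, for $t\in[0,1]$ and $\abs e=1$,
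\[
S(te,c)=\bigl(tS_1(e,c)+(1-t)e_0,\ tS_2(e,c)+(1-t)c\bigr).
\]
If $S_1$ and $S_2$ have no common zero, then $S$ has no zero on the boundary. We deform linearly its first component to $te$, and then its second component to $c$. No boundary zero appears, since $S_1\perp e$ and since $S_2\cdot c>0$ for $\abs c=R$. So $S$ has degree $1$.

However, $S$ is even in its first variable and does not vanish when that variable is $0$. For a smooth even approximation of $S$, the preimages of a regular value near $0$ therefore come in pairs. Thus the degree is even, a contradiction.
\end{proof}

\section{Reduction to the hyperbolic plane}\label{secHyp}

From now on $N$ is large, and $u$ is a least energy nodal solution which depends only on $x_1$ and $\abs{x'}$. In this section $C$ denotes absolute constants. We introduce the parameters
\begin{gather*}
\lambda=N-\alpha,\qquad\tau=\lambda+(N-2)(p-2),\qquad\eps=4-\tau,\qquad\theta=\frac\lambda\tau,\\
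L=\sqrt{(N-2)(N-4)},\qquad\delta=\frac\tau L,\qquad b=\frac{p-2}\delta=(1-\theta)\frac L{N-2}.
\end{gather*}
Condition \eqref{eqRange} says that $0<\lambda\le\tau<4$. Thus $0<\theta\le1$, $0<\eps<4$, $0\le b<1$ and $\delta<4/L$.

Let $M=\{(x_1,r):r>0\}$, with the metric $L(\mathrm dx_1^2+\mathrm dr^2)/r^2$ of curvature $-1/L$ and the distance $d$. Integrals, gradients and Laplacians on $M$ refer to this metric. We set
\[
\omega=r^{\eps/2},\qquad U=\frac1\delta\Bigl(\frac\tau4+\frac\eps4r^2-\omega\Bigr),\qquad\cK(X,Y)=\frac{\mathbb E\bigl(\cosh(d(X,Y)/\sqrt L)-t\bigr)^{-\lambda/2}}{\mathbb E(1-t)^{-\lambda/2}} .
\]
Here $t$ is a coordinate of a uniformly distributed point of $\mathbb S^{N-2}$, and $\mathbb E$ is the expectation.

To $\varphi\in H^1(M)$ with $r\varphi\in L^2(M)$ we associate the function $v\in H^1(\R^N)$ given by
\[
v\Bigl(\frac L2\sqrt{\frac\eps\tau}\,x\Bigr)=a\abs{x'}^{1-N/2}\varphi(x_1,\abs{x'}),
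\]
where $a>0$ is a constant. In cylindrical coordinates, the factor $\abs{x'}^{1-N/2}$ produces the potential $L^2/(4r^2)$. Moreover $\abs{x-\bar x}^2=2r\bar r(\cosh(d/\sqrt L)-t)$, where $t$ is the cosine of the angle between $x'$ and $\bar x'$. It follows that $J(v)$ is a fixed positive multiple of
\[
\cJ(\varphi)=\frac12\cA(\varphi)-\frac g{2p}\cD(\omega\abs\varphi^p,\omega\abs\varphi^p),
\]
where $g>0$ depends on $a$, and
\[
\cA(\varphi)=\int_M\omega\varphi^2+\delta\int_M\bigl(\abs{\nabla\varphi}^2+U\varphi^2\bigr),\qquad\cD(\rho,\eta)=\int_M\int_M\cK(X,Y)\rho(X)\eta(Y).
\]
The form $\cD$ inherits the positivity of $D$, and it is invariant under the isometries of $M$. Let $f$ be the function corresponding to $u$, with $a$ chosen so that $\int_M\omega f^2=1$. Then
\begin{equation}\label{eqf}
-\Delta f+Uf=\omega\frac{Z-1}\delta f,\qquad Z=\Phi\abs f^{p-2},\qquad\Phi=g\int_M\cK(\cdot,Y)(\omega\abs f^p)(Y).
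\end{equation}

\subsection{Asymptotic behavior of the coefficients}

\begin{lemma}\label{lemKernel}
Let $\cT=(1-\cK)/\delta$ and $T(d)=\delta^{-1}\bigl(1-(\cosh(d/\sqrt L))^{-\lambda/2}\bigr)$. Then
\[
T(d(X,Y))\le\cT(X,Y)\le(1+CL^{-1/2})\,T(d(X,Y)).
\]
The function $\sqrt T$ is increasing and $\frac{\sqrt\theta}2$-Lipschitz. As $N\to\infty$, $T(d)-\theta d^2/4\to0$, uniformly in $\alpha$, $p$ and bounded $d$.
\end{lemma}

\begin{proof}
With $k=1/\cosh(d/\sqrt L)$ and $\Theta(k)=\mathbb E(1-kt)^{-\lambda/2}$, we have $\cK=k^{\lambda/2}\Theta(k)/\Theta(1)$. The law of $t$ is symmetric, $\mathbb Et^2=1/(N-1)$ and $\mathbb E(1-\abs t)^{-6}\le C$. Hence $0\le\Theta'\le C\lambda L^{-1/2}$ on $[0,1]$. Since $\Theta(1)\ge1$ and $\lambda(1-k)\le4(1-k^{\lambda/2})$, the first assertion follows.

Next, $T(0)=T'(0)=0$, $T'\ge0$ and $T''\le\theta/2$. So $T'^2\le\theta T$, which is the Lipschitz bound. The last assertion is Taylor's formula.
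\end{proof}

We regard $U$ and $\omega$ as functions of $\ell=\sqrt L\log r$, which is $1$-Lipschitz on $M$.

\begin{lemma}\label{lemU}
\begin{enumerate}[\upshape(i)]
\item One has $U\ge\frac L4(\sqrt\omega-1)^2$.
\item For every $z\ge0$, one has $\omega\frac{z-1}\delta-U\le z^{1/\delta}-1$.
\item Suppose that $N\to\infty$, $\eps\to\eps_*$ and that $U(\ell_N)$ is bounded. Then $\eps\ell_N$ is bounded. Along a subsequence, $U(\ell_N+\cdot)$ converges locally uniformly to a constant if $\eps_*=0$, and to $\frac{\eps_*}8(\lim\ell_N+\cdot)^2$ if $\eps_*>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r^2=\omega r^{\tau/2}\ge\omega(1+\frac\tau2\log r)$, we have $U\ge\frac L4(\omega\log\omega-\omega+1)$, which implies (i).

By Young's inequality, $\omega z\le\frac\eps4r^2+\frac\tau4z^{4/\tau}$. So the left-hand side in (ii) is at most $\frac L4((z^{1/\delta})^{4/L}-1)$. We conclude by concavity, as $L\ge4$.

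Finally, differentiating in $\ell$,
\[
U'=\frac2{\sqrt L}U+\frac{\sqrt L}2(\omega-1),\qquad U''=\frac2{\sqrt L}U'+\frac\eps4\omega .
\]
In (iii), $\sqrt L(\omega(\ell_N)-1)$ is bounded by (i), and hence so are $\eps\ell_N$ and $U'(\ell_N)$. Every limit of $U(\ell_N+\cdot)$ is thus a nonnegative polynomial with second derivative $\eps_*/4$. It remains to note that $U(0)=U'(0)=0$.
\end{proof}

\subsection{Conformal deformations}

\begin{lemma}\label{lemConformal}
Let $W=\frac2p\omega Z$. Then
\begin{equation}\label{eqKW}
\int_M(r^2-W)f^2=0\qquad\text{and}\qquad\int_Mx_1(r^2-W)f^2=0 .
\end{equation}
Moreover, if $\gamma$ is an isometry of $M$ and $\tilde r=r\circ\gamma$, then for at least one of the two signs
\begin{equation}\label{eqCompare}
\int_M\Bigl(\frac{\tilde r^2-r^2}2-W\log\frac{\tilde r}r\Bigr)\abs{f^\pm}^2\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be one of the Killing fields $x_1\partial_1+r\partial_r$ and $(x_1^2-r^2)\partial_1+2x_1r\partial_r$. By the decay of $u$, the function $Kf$ is an admissible test function. The volume, the Dirichlet integral and $\cD$ are invariant under the flow of $K$. Therefore
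\[
0=\langle\cJ'(f),Kf\rangle=-\frac\eps4\int_M(K\log r)(r^2-W)f^2 .
\]
Since $K\log r$ equals $1$ and $2x_1$ respectively, this gives \eqref{eqKW}.

Let $\tilde f=f\circ\gamma^{-1}$. This function is admissible, because $\tilde r\le C_\gamma(r+1/r)$ and $f=O(r^{N/2-1})$ as $r\to0$. Set
\begin{gather*}
A_\pm=\cA(f^\pm)=\int_M\omega Z\abs{f^\pm}^2,\qquad B_\pm=\int_M\Bigl(\frac{\tilde r}r\Bigr)^{\eps/2}\omega Z\abs{f^\pm}^2,\\
\tilde A_\pm=\cA(\tilde f^\pm)=A_\pm+\frac\eps4\int_M(\tilde r^2-r^2)\abs{f^\pm}^2 .
\end{gather*}
Suppose that \eqref{eqCompare} fails for both signs. Then, by Jensen's inequality,
\[
\frac p2\log\frac{\tilde A_\pm}{A_\pm}\le\frac{p\eps}{8A_\pm}\int_M(\tilde r^2-r^2)\abs{f^\pm}^2<\frac\eps{2A_\pm}\int_M\omega Z\abs{f^\pm}^2\log\frac{\tilde r}r\le\log\frac{B_\pm}{A_\pm}.
\]
It follows that $\frac{a^2}2\tilde A_\pm-\frac{a^p}pB_\pm<(\frac12-\frac1p)A_\pm$ for every $a>0$. We now use the inequality $\cD(\rho,\rho)\ge2\cD(\eta,\rho)-\cD(\eta,\eta)$ with $\eta=(\omega\abs f^p)\circ\gamma^{-1}$. For $a_\pm\ge0$, not both zero, it gives
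\[
\cJ(a_+\tilde f^++a_-\tilde f^-)\le\sum_\pm\Bigl(\frac{a_\pm^2}2\tilde A_\pm-\frac{a_\pm^p}pB_\pm+\frac{A_\pm}{2p}\Bigr)<\Bigl(\frac12-\frac1{2p}\Bigr)\cA(f)=\cJ(f).
\]
This contradicts Lemma~\ref{lemMinimax}.
\end{proof}

\section{Proof of Theorem~\ref{thmHigh}}\label{secHigh}

We consider a sequence of dimensions $N\to\infty$, with arbitrary admissible parameters $(\alpha,p)$ and arbitrary least energy nodal solutions. By Theorem~\ref{thmAxial}, Section~\ref{secHyp} applies. We omit the index of the sequence, we pass to subsequences freely, and we let $C$ denote constants that are independent of the index. We can assume that
\[
\theta\to\theta_*\in[0,1],\qquad\eps\to\eps_*\in[0,4],\qquad b\to1-\theta_* .
\]
From now on, \eqref{eqLimit} and $\psi$ refer to the parameters $\theta_*$ and $\eps_*$.

The \emph{chart at} a point $(\bar x_1,\bar r)\in M$ is the map
\[
(y,s)\longmapsto\bigl(\bar x_1+\bar ry/\sqrt L,\ \bar re^{s/\sqrt L}\bigr).
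\]
In this chart the metric is $e^{-2s/\sqrt L}\mathrm dy^2+\mathrm ds^2$, which converges to the Euclidean metric. Local elliptic estimates are therefore uniform. We write $\check f(x_1,r)=f(-x_1,r)$, and similarly for other functions.

\begin{proposition}\label{propProfile}
After translations in $x_1$ and a change of sign, there are numbers $\xi\ge0$ such that the following holds, $\varrho$ being the distance to the set $\{(\xi,1),(-\xi,1)\}$. One has $\abs f\le Ce^{-\varrho/2}$. In the chart at $(\xi,1)$, both $f$ and $-\check f$ converge in $C^1_\loc(\R^2)$ to the same solution $F$ of \eqref{eqLimit}. Moreover, with the notation of Proposition~\ref{propLimit},
\begin{enumerate}[\upshape(i)]
\item if $\theta_*=0$, then $\sqrt L\,\xi\to\infty$ and $F=a\psi$;
\item if $\theta_*>0$, then $\xi=0$ and $F=\psi v(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\setcounter{claim}{0}
We split the argument into four claims.

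\begin{claim}\label{clEnergy}
One has $\int_M\abs{\nabla f}^2+(U+1)f^2\le C$ and $\int_Mf^2\ge\frac13$. Moreover $g\to1$, $\int_M\omega\abs f^p\to1$, and
\begin{equation}\label{eqP}
\Phi=1-\delta P,\qquad P=c_N+g\int_M\cT(\cdot,Y)(\omega\abs f^p)(Y),
\end{equation}
where the constants $c_N$ are bounded.
\end{claim}

\begin{proofclaim}
Write $\cD[\varphi]=\cD(\omega\abs\varphi^p,\omega\abs\varphi^p)$. In the chart at $(0,1)$, take a fixed function of $C_c^\infty(\R^2)$ that is odd in $y$. Multiply it by a constant to get $\varphi$ with $\int_M\omega\varphi^2=1$. By Lemmas~\ref{lemKernel} and~\ref{lemU} and the inequality $\abs\varphi^{p-2}\ge1+b\delta\log\abs\varphi$, we have $\cA(\varphi)\le1+C\delta$ and $\cD[\varphi]\ge1-C\delta$.

A multiple of $\varphi$ corresponds to an element of $\mathcal N^\nod$. On the Nehari manifold, $\cJ$ is an increasing function of $\cA/\cD[\cdot]^{1/p}$. Thus, with $E=\int_M\abs{\nabla f}^2+Uf^2$ and $m=\int_M\omega\abs f^p$,
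\begin{equation}\label{eqEnergy}
1+\delta E\le(1+C\delta)\cD[f]^{1/p}\le(1+C\delta)m^{2/p}.
\end{equation}

The measure on $M$ with density $\omega$ is $\beta^2\dif x_1\dif r$, where $\beta=\sqrt L\,r^{-\tau/4}$ is decreasing. Hence $\beta f^2$ is bounded both by $\int_\R\beta\abs{\partial_1f^2}\dif x_1$ and by $\int_0^\infty\beta\abs{\partial_rf^2}\dif r$. Multiplying these bounds and integrating, we get
\[
\int_M\omega f^4\le4\int_M\omega f^2\int_M\abs{\nabla f}^2\le4E .
\]
By Jensen's inequality, $m\le(2\sqrt E)^{p-2}\le1+2\delta\sqrt E$. Now \eqref{eqEnergy} gives $E\le C$, and then $1-C\delta\le\cD[f]\le m^2\le1+C\delta$. So $g=\cA(f)/\cD[f]=1+O(\delta)$ and $gm=1+O(\delta)$, which proves \eqref{eqP}. The bounds on $\int_Mf^2$ follow from Lemma~\ref{lemU}(i), which gives $1\le2\omega+8U/L$ and $\omega\le2+8U/L$.
\end{proofclaim}

\begin{claim}\label{clDecay}
There are a fixed number $k\ge1$ of points $X^1,\dots,X^k\in M$, whose mutual distances tend to infinity, with the following properties, where $\varrho=\min_id(\cdot,X^i)$:
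\begin{equation}\label{eqDecay}
\abs f\le Ce^{-\varrho/2},\qquad\omega\le Ce^{2\varrho/\sqrt L},\qquad\cT(X,Y)\le C(1+\varrho(X)+\varrho(Y))^2 .
\end{equation}
The values $U(X^i)$ are bounded, and $\liminf\int_{B_R(X^i)}f^2>0$ for some $R$. The function $\varrho$ is bounded at the maximum and minimum points of $f$. If $\theta_*>0$, then $k=1$.
\end{claim}

\begin{proofclaim}
By \eqref{eqf}, \eqref{eqP} and Lemma~\ref{lemU}(ii), we have $-\Delta f=\mathcal Vf$ with
\[
\mathcal V\le e^{-P}\abs f^b-1\le C(1+\abs f).
\]
Since $f$ is bounded in $H^1(M)$, the local estimate for subsolutions gives
\begin{equation}\label{eqMoser}
\sup_{B_1(X)}\abs f\le C\norm f_{L^2(B_2(X))}\qquad\text{for every }X\in M .
\end{equation}
In particular, $f$ is uniformly bounded and vanishes at infinity. The set $\Sigma=\{e^{-P}\abs f^b\ge\frac12\}$ contains the maximum and minimum points of $f$, because $\mathcal V\ge0$ there. We also have $P\le C$ on $\Sigma$.

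If $\theta_*=0$, then $\abs f\ge1/C$ on $\Sigma$. By \eqref{eqMoser}, the $4$-separated subsets of $\Sigma$ have bounded cardinality. If $\theta_*>0$ and $X,X'\in\Sigma$, then \eqref{eqP} provides a point $Y$ with $\cT(X,Y)+\cT(X',Y)\le C$. So $\Sigma$ has bounded diameter, by Lemma~\ref{lemKernel}. In both cases $\Sigma\subset\bigcup_iB_R(X^i)$, for a fixed $R$ and points $X^i\in\Sigma$ whose mutual distances diverge, with $k=1$ if $\theta_*>0$.

Outside these balls, $-\Delta\abs f+\frac12\abs f\le0$. Since $\Delta d(\cdot,X^i)\ge0$, the function $\sum_ie^{-d(\cdot,X^i)/2}$ is a supersolution there. The bound on $f$ follows from the maximum principle. The circle of radius $t$ in $M$ has length at most $2\pi te^{t/\sqrt L}$. Hence any function dominated by $Ce^{-c\varrho}$, with $c>0$ fixed, has uniformly small integral over $\{\varrho\ge R\}$ for large $R$. We shall use this without mention when passing to the limit in integrals.

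The lower bound on $\int_{B_R(X^i)}f^2$ follows from \eqref{eqMoser} if $\theta_*=0$, and from $\int_Mf^2\ge\frac13$ if $k=1$, after enlarging $R$. Since $\int_MUf^2\le C$, the function $U$ is bounded at some point of $B_R(X^i)$. Lemma~\ref{lemU}(iii) shows that $U(X^i)$ and $\eps\ell(X^i)$ are bounded. So $\omega(X^i)\to1$, and the bound on $\omega$ follows.

Finally, $P(X^i)\le C$, and $\omega\abs f^p$ has mass bounded away from zero in $B_R(X^j)$. By Lemma~\ref{lemKernel}, $T(d(X^i,X^j))\le C$. The Lipschitz property of $\sqrt T$ then gives the bound on $\cT$.
\end{proofclaim}

\begin{claim}\label{clLimit}
After moving each $X^i$ by a bounded distance, $f$ converges in $C^1_\loc$, in the chart at $X^i$, to a solution $F_i$ of an equation of the form \eqref{eqLimit}. If $\theta_*>0$, then $F_1=\psi v(z\cdot e)$ as in Proposition~\ref{propLimit}{\upshape(ii)}. If $\theta_*=0$, then $k=2$ and, up to relabelling, $F_1=a_1\psi$ and $F_2=-a_2\psi$ with $a_i>0$.
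\end{claim}

\begin{proofclaim}
We have
\[
\frac{Z-1}\delta=\frac{\abs f^{b\delta}-1}\delta-P\abs f^{b\delta},\qquad\Bigl|\frac{\abs f^{b\delta}-1}\delta\Bigr|\le C\bigl|\log\abs f\bigr| .
\]
By Claim~\ref{clDecay}, $\abs P\le C(1+\varrho)^2$. Thus $\Delta f$ is locally bounded in the chart at $X^i$, and $f$ converges in $C^1_\loc$ to some $F_i\ne0$ with $\abs{F_i}\le Ce^{-\abs z/2}$.

Let $m_i=\int_{\R^2}F_i^2$, so that $\sum_im_i=1$, and let $c_*=\lim c_N$. By \eqref{eqP} and Lemma~\ref{lemKernel}, we have locally uniformly in the chart at $X^i$
\begin{equation}\label{eqPlimit}
P\to\begin{cases}\displaystyle c_*+\frac{\theta_*}4\int_{\R^2}\abs{z-z'}^2F_1(z')^2\dif z'&\text{if }\theta_*>0,\\[2mm]
\displaystyle c_*+\sum_{j\ne i}\Gamma_{ij}m_j&\text{if }\theta_*=0,\end{cases}
\end{equation}
where $\Gamma_{ij}=\lim T(d(X^i,X^j))\in[0,\infty)$. Together with Lemma~\ref{lemU}(iii), this shows that $U+P$ converges to a translate of the potential in \eqref{eqLimit}, for some $c$. After moving $X^i$ accordingly, $F_i$ solves \eqref{eqLimit}, and it is of class $C^2$.

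Let $\varphi\in C_c^\infty(M)$. Multiply the associated function on $\R^N$ by $x_2/\abs{x'}$. The product is odd in $x_2$, hence $Q$-orthogonal to $u^\pm$. We apply Lemma~\ref{lemMorse} and drop the last term of \eqref{eqQ}. Since $x_2/\abs{x'}$ is a spherical harmonic on $\mathbb S^{N-2}$ with eigenvalue $N-2$, we obtain
\[
\int_M\abs{\nabla\varphi}^2+\Bigl(\frac{N-2}L+U-\omega\frac{Z-1}\delta-b\omega Z\Bigr)\varphi^2\ge0 .
\]
In the limit this gives \eqref{eqStable} for $F_i$. So Proposition~\ref{propLimit} applies.

In view of the position of the extremal points of $f$, some $F_i$ takes a nonnegative value and some $F_j$ takes a nonpositive value. If $\theta_*>0$, then $k=1$, so $F_1$ has a zero, and we are done. If $\theta_*=0$, then after moving $X^i$ again each $F_i$ is a multiple of $\psi$, and both signs occur.

It remains to see that $k\le2$ when $\theta_*=0$. Let $\chi_i$ be a cut-off function at a large fixed distance from $X^i$. By \eqref{eqf}, for $\chi=\sum_it_i\chi_i$ we have
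\[
\frac1\delta\cJ''(f)(\chi f,\chi f)\le\sum_it_i^2\int_M\bigl(\abs{\nabla\chi_i}^2-b\omega Z\chi_i^2\bigr)f^2 .
\]
Each integral on the right tends to $\int(\abs{\nabla\chi_i}^2-\chi_i^2)F_i^2<0$. By Lemma~\ref{lemMorse}, $k\le2$.
\end{proofclaim}

\begin{claim}\label{clPosition}
One has $\ell(X^i)\to0$ for each $i$. If $\theta_*>0$, then $e=(\pm1,0)$.
\end{claim}

\begin{proofclaim}
Suppose first that $\eps_*>0$. Then $e=(\pm1,0)$ by Proposition~\ref{propLimit}, and $\ell(X^i)$ is bounded by Lemma~\ref{lemU}(iii). The limit of $P$ in \eqref{eqPlimit} is an even function of $z$, because $F_i^2$ is even. The limit of $U+P$ is even as well. Hence so is the limit of $U$, that is, $\ell(X^i)\to0$.

Suppose now that $\eps_*=0$. We have
\[
\abs{Z-1}\abs f\le C\delta e^{-\varrho/3},\qquad\abs{\omega-1}\le\frac{\eps\abs\ell}{\sqrt L}\max(1,\omega),\qquad\Bigl|\frac2p-1\Bigr|\le\delta .
\]
Since $\eps\ell(X^i)$ is bounded, it follows that
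\begin{equation}\label{eqW}
\sqrt L\,\abs{W-1}\abs f\le Ce^{-\varrho/4}.
\end{equation}
If all the $\ell(X^i)$ are bounded, then the constant $C$ in \eqref{eqW} can be replaced by $o(1)$.

Let $M_i$ be the set of points for which $X^i$ is the nearest of $X^1,\dots,X^k$. The first identity in \eqref{eqKW} and \eqref{eqW} give
\begin{equation}\label{eqBalance}
\sum_ir(X^i)^2\Bigl(\int_{M_i}f^2+O(L^{-1/2})\Bigr)=\sum_i\int_{M_i}f^2+O(L^{-1/2}).
\end{equation}
We also set $B(r)=\frac12(r^2-1)-\log r$. The expression in parentheses in \eqref{eqCompare} equals
\begin{equation}\label{eqSplit}
\bigl[B(\tilde r)-(W-1)\log\tilde r\bigr]+\bigl[(W-1)\log r-B(r)\bigr].
\end{equation}

\emph{The case $\theta_*>0$.} By \eqref{eqBalance}, $\ell(X^1)$ is bounded. Multiplying the first identity in \eqref{eqKW} by $\sqrt L$, we find $\int(\lim\ell(X^1)+s)F_1^2=0$. Hence $\ell(X^1)\to0$.

Let $\gamma$ be the rotation about $X^1$ which takes the direction $e$ to $(1,0)$. Multiplying \eqref{eqCompare} by $L$ and using \eqref{eqSplit}, we get in the limit, for one of the signs,
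\[
\int_{\R^2}\bigl((z\cdot e^\perp)^2-s^2\bigr)\abs{F_1^\pm}^2\ge0 .
\]
Since $F_1(-z)=-F_1(z)$, the same inequality holds with $F_1^2$. With $e=(e_1,e_2)$, the resulting integral is a positive multiple of
\[
e_2^2\int_\R(1-t^2)v^2e^{-t^2/2}\dif t=-2e_2^2\int_\R tvv'e^{-t^2/2}\dif t .
\]
As $v$ is odd and increasing, $e_2=0$.

\emph{The case $\theta_*=0$.} Choose $\gamma$ so that it maps both $X^1$ and $X^2$ to the line $\{r=1\}$. Then $\abs{\log\tilde r}\le\varrho/\sqrt L$. By \eqref{eqW}, the absolute value of the first bracket in \eqref{eqSplit}, integrated against $f^2$, is $O(1/L)$. Maximizing in $r$, we see that the second bracket is at most
\[
\tfrac12(W\log W-W+1)\le\tfrac12(W-1)^2 ,
\]
and $\int_M(W-1)^2f^2=O(1/L)$.

Let $X^i$ be the point near which $f$ has the sign for which \eqref{eqCompare} holds. On $B_1(X^i)$ we have $\abs f\ge1/C$, and therefore
\[
\int_{B_1(X^i)}\bigl(B(r)-CL^{-1/2}\abs{\log r}\bigr)f^2\le\frac CL .
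\]
Since $B(r)\ge C^{-1}\min(\abs{\log r}^2,\abs{\log r})$, it follows that $\ell(X^i)$ is bounded. By \eqref{eqBalance}, the same holds for the other point.

Let $\ell_j=\lim\ell(X^j)$. Translate so that $X^1$ and $X^2$ have first coordinates $\xi$ and $-\xi$. Then $\sqrt L\abs\xi\to\infty$. Multiplying the identities \eqref{eqKW} by $\sqrt L$ and by $\sqrt L/\xi$ respectively, we obtain $m_1\ell_1+m_2\ell_2=0$ and $m_1\ell_1-m_2\ell_2=0$. Hence $\ell_1=\ell_2=0$.
\end{proofclaim}

By Claim~\ref{clPosition}, we can move the points $X^i$ to the line $\{r=1\}$ without changing the limits. If $\theta_*>0$, the proposition follows, since $v$ is odd.

If $\theta_*=0$, then $U\to\eps_*s^2/8$ in both charts. With $\Gamma=\Gamma_{12}\ge0$, Proposition~\ref{propLimit}(i) and \eqref{eqPlimit} give
\[
\log a_1-\Gamma m_2=\log a_2-\Gamma m_1,\qquad m_i=a_i^2\int\psi^2 .
\]
The function $a\mapsto\log a+\Gamma a^2\int\psi^2$ is increasing. So $a_1=a_2$, which completes the proof.
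\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHigh}]
If the theorem is false, there is a sequence as above in which no solution is odd. We apply Proposition~\ref{propProfile}, and we keep the estimates obtained in its proof. All limits are taken in the chart at $(\xi,1)$.

\begin{step}
We can assume that
\begin{equation}\label{eqOrth}
\int_M(f+\check f)\,\partial_1(f-\check f)=0 .
\end{equation}
\end{step}

The functions
\[
t\longmapsto\int_M\bigl(f(x_1+t/\sqrt L,r)+f(-x_1+t/\sqrt L,r)\bigr)^2
\]
converge uniformly on $[-1,1]$ to a positive multiple of $\int_{\R^2}(F(y+t,s)-F(y-t,s))^2$. This limit vanishes only at $t=0$. So these functions have local minimum points $t_N\to0$. Translating $f$ by $t_N/\sqrt L$ preserves the conclusions of Proposition~\ref{propProfile}, and the vanishing of the derivative is then \eqref{eqOrth}.

\medskip

Since $u$ is not odd, $\mu=\norm{f+\check f}_{L^\infty}$ is positive. We define
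\[
w=\frac{f+\check f}\mu,\qquad f_t=tf-(1-t)\check f,\qquad\Lambda=(p-1)\int_0^1\abs{f_t}^{p-2}\dif t .
\]
The function $w$ is even in $x_1$.

\begin{step}
One has $\abs w\le Ce^{-\varrho/4}$, and $w$ converges in $C^1_\loc$ to a function $w_*\ne0$.
\end{step}

Adding the equations for $f$ and $\check f$, we obtain
\begin{equation}\label{eqw}
-\Delta w+Uw=\omega\frac{\Phi\Lambda-1}\delta w+\omega\frac{P-\check P}\mu\abs{\check f}^{p-2}\check f .
\end{equation}
By \eqref{eqP},
\begin{equation}\label{eqPdiff}
\frac{P-\check P}\mu=gp\int_M\cT(\cdot,Y)\Bigl(\omega w\int_0^1\abs{f_t}^{p-2}f_t\dif t\Bigr)(Y).
\end{equation}
By \eqref{eqDecay}, this function is bounded by $C(1+\varrho)^2$. So the last term in \eqref{eqw} is bounded by $Ce^{-\varrho/4}$. By Lemma~\ref{lemU}(ii),
\[
\omega\frac{\Phi\Lambda-1}\delta-U\le e^{1-P}\max(\abs f,\abs{\check f})^b-1 .
\]
The right-hand side is at most $-\frac12$ on $\{\varrho\ge R\}$, for a large fixed $R$. If $\theta_*=0$, this follows from the decay of $f$. If $\theta_*>0$, it follows from the fact that $P$ is large there, by \eqref{eqP} and Lemma~\ref{lemKernel}.

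The maximum principle now gives $\abs w\le Ce^{-\varrho/4}$. In particular, $\abs w$ takes the value $1$ at a bounded distance from $(\xi,1)$.

We have $f_t\to F$ in $C^1_\loc$, uniformly in $t$, and $\abs F+\abs{\nabla F}$ never vanishes. Hence
\[
U-\omega\frac{\Phi\Lambda-1}\delta\longrightarrow\cW\qquad\text{in }L^k_\loc(\R^2)\text{ for every finite }k .
\]
Elliptic estimates yield the convergence of $w$ in $C^1_\loc$, and the limit is not zero.

\begin{step}
There are constants $c_1,c_2$ such that $w_*=c_1\partial_yF+c_2G$. Here $G=s\psi$ if $\theta_*=0$, $G=s\psi v'(y)$ if $\theta_*>0$, and $c_2=0$ if $\eps_*>0$.
\end{step}

We pass to the limit in \eqref{eqw} and \eqref{eqPdiff}. If $\theta_*>0$, then $w_*$ is even in $y$ and $Fw_*$ is odd in $y$. Therefore
\[
\cL w_*=-\frac{\theta_*}2F\int_{\R^2}\abs{z-z'}^2(Fw_*)(z')\dif z'=\theta_*\Bigl(\int_{\R^2}yFw_*\Bigr)yF .
\]
Differentiating \eqref{eqLimit} gives $\cL\partial_yF=-\frac{\theta_*}2yF$. Thus $w_*$ differs by a multiple of $\partial_yF$ from an element of the kernel of $\cL$ which is even in $y$. We conclude by Proposition~\ref{propLimit}(iii).

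If $\theta_*=0$, only the neighbourhood of $(-\xi,1)$ contributes to the limit of \eqref{eqPdiff}. Since $\abs f^p-\abs{\check f}^p$ is odd in $x_1$, this limit is the constant $-2\Gamma\int Fw_*$. Hence
\[
\cL w_*=2\Gamma\Bigl(\int_{\R^2}Fw_*\Bigr)F .
\]
Testing with $F$ and using $\cL F=-F$, we get $(1+2\Gamma\int F^2)\int Fw_*=0$. So $\cL w_*=0$, and we conclude by Proposition~\ref{propLimit}(i).

\begin{step}
Both $c_1$ and $c_2$ vanish.
\end{step}

We divide \eqref{eqOrth} by $\mu\sqrt L$. The integrand is even in $x_1$. Its tails are uniformly small, since $L^{-1/2}\abs{\partial_1f}\le e^{\varrho/\sqrt L}\abs{\nabla f}$ and $\nabla f$ is bounded in $L^2(M)$. In the limit we get $\int w_*\partial_yF=0$. As $G$ is odd in $s$ and $\partial_yF$ is even in $s$, it follows that $c_1=0$.

It remains to treat the case $\eps_*=0$. The second identity in \eqref{eqKW} holds both for $f$ and for $\check f$. Hence $\int_Mx_1H=0$, where
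\begin{align*}
H&=\frac{\sqrt L}\mu\bigl((r^2-W)f^2-(r^2-\check W)\check f^2\bigr)\\
&=2w\int_0^1\sqrt L\,\bigl(r^2-\omega\Phi\abs{f_t}^{p-2}\bigr)f_t\dif t+\frac2p\,\delta\sqrt L\,\omega\frac{P-\check P}\mu\abs{\check f}^p .
\end{align*}
We have $\delta\sqrt L\to0$ and, locally uniformly, $\sqrt L(\omega-1)\to0$ and $\sqrt L(r^2-1)\to2s$. So $H\to4sFw_*$ locally uniformly. By the estimates leading to \eqref{eqW}, we also have $\abs H\le Ce^{-\varrho/4}$.

The function $x_1H$ is even in $x_1$. If $\theta_*=0$, we divide the identity $\int_Mx_1H=0$ by $\xi$. If $\theta_*>0$, we multiply it by $\sqrt L$. In the limit we obtain, respectively,
\[
c_2\int_{\R^2}s^2\psi^2=0\qquad\text{and}\qquad c_2\int_{\R^2}s^2\psi^2\,y\,v(y)v'(y)=0 .
\]
Both integrals are positive, so $c_2=0$.

\medskip

Steps 3 and 4 give $w_*=0$, which contradicts Step 2. This proves Theorem~\ref{thmHigh}.
\end{proof}

\begin{thebibliography}{99}

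\bibitem{BW} T. Bartsch and T. Weth, \emph{A note on additional properties of sign changing solutions to superlinear elliptic equations}, Topol. Methods Nonlinear Anal. \textbf{22} (2003), 1--14.

\bibitem{Beckner} W. Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{89} (1992), 4816--4819.

\bibitem{BBGV} D. Bonheure, V. Bouchez, C. Grumiau and J. Van Schaftingen, \emph{Asymptotics and symmetries of least energy nodal solutions of Lane--Emden problems with slow growth}, Commun. Contemp. Math. \textbf{10} (2008), 609--631.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 85--99.

\bibitem{GMVS} M. Ghimenti, V. Moroz and J. Van Schaftingen, \emph{Least action nodal solutions for the quadratic Choquard equation}, Proc. Amer. Math. Soc. \textbf{145} (2017), 737--747.

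\bibitem{GVS} M. Ghimenti and J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal. \textbf{271} (2016), 107--135.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. (2) \textbf{99} (1974), 14--47.

\bibitem{LS} H. B. Lawson, Jr. and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. (2) \textbf{98} (1973), 427--450.

\bibitem{LM} O. Lopes and M. Mari\c s, \emph{Symmetry of minimizers for some nonlocal variational problems}, J. Funct. Anal. \textbf{254} (2008), 535--592.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 635--671.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

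\bibitem{Guide} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{PW} F. Pacella and T. Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1753--1762.

\bibitem{PRV} A. Pistoia, G. M. Rago and G. Vaira, \emph{Least energy nodal solutions of the Brezis--Nirenberg problem: optimal partitions and symmetry breaking}, arXiv:2612.48740.

\bibitem{RVS} D. Ruiz and J. Van Schaftingen, \emph{Odd symmetry of least energy nodal solutions for the Choquard equation}, J. Differential Equations \textbf{264} (2018), 1231--1262; arXiv:1606.05668.

\end{thebibliography}

\end{document}
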